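\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Miss}{\mathrm{Miss}}
\newcommand{\tO}{\widetilde{O}}

\title{Post-selection inference for changes in variance:\\
exact $p$-values and the optimal detection boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A changepoint found by searching the data cannot be tested as if its location had been fixed in advance. For changes in variance, Carrington and Fearnhead corrected the test by conditioning on the detection. With likelihood-based detection their $p$-value was only approximated, its power was assessed only by simulation, and it assumes Gaussian noise with known mean. We address all three points. For penalised likelihood, and for binary segmentation and its variants, the $p$-value can be calculated exactly in polynomial time. At the usual thresholds, the resulting test is consistent under the same condition on the size of the change as a test that is told the true location, with no logarithmic factor lost to selection. No such guarantee is possible for arbitrary detection methods, but it holds for all of them once the reported locations are rounded to a grid. Finally, we give a test that is exactly valid for any detection method, an unknown mean and any noise density, and that attains the same boundary after rounding under regularity conditions.
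\end{abstract}

\section{Introduction}\label{sec:intro}

Abrupt changes in the variability of a time series are of interest in fields ranging from finance \citep{inclan} to oceanography \citep{killick10}. They are usually located using the Gaussian likelihood. One can maximise the likelihood ratio for a single change on a succession of intervals, as in binary segmentation and its refinements \citep{wbs,not,seeded}, or optimise a penalised likelihood over all segmentations, as in PELT \citep{pelt}.

Such methods do not say how much evidence there is for each change they report. One response is to control errors simultaneously over all locations \citep{frick,tune}. Another is to hold back information from the detection step, for example by adding noise \citep{tian,dharamshi}. Post-selection inference \citep{fithian} instead runs the detection method on all the data, and conditions the test on the event that the tested change was reported. For changes in mean it was developed by \citet{hyun}, \citet{duy}, \citet{jewell} and \citet{cf25}.

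Our starting point is \citet{cf24}, who brought this approach to changes in variance. Their test statistic has a Beta null distribution, truncated to a selection set. They calculate this set when changes are detected from the CUSUM of the squared data. For likelihood-based detection, which they find to be more accurate, they estimate it by simulation and Gaussian process interpolation, and the validity of the estimated $p$-value is checked numerically. Recent general-purpose tools include samplers for the conditional distribution \citep{heliu} and automatic calculation for algorithms built from rational operations \citep{katsuoka}.

Little is known in theory about the power of these tests. \citet{umezu} expand the power of a test for a change in mean near the null. \citet{cf25} identify the most powerful conditional test against a class of alternatives, but do not say how much power it has. There is reason for caution, since conditioning without randomisation can give confidence intervals of infinite expected length \citep{kl}. We know of no earlier result giving the size of change that a conditional test needs when detection uses all the data.

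Suppose that the test uses $h$ observations on each side of a reported change, and that nearby the variance moves from $v_1$ to $v_2$. Put $\kappa=\sqrt h\,|v_1-v_2|/(v_1+v_2)$. For bounded variance ratios, the $F$-test at the true location is consistent exactly when $\kappa\to\infty$. We prove the following.
\begin{enumerate}
\item For likelihood-based detection the selection set can be calculated exactly, in polynomial time (Theorem~\ref{thm:exact}).
\item For these methods, with any threshold of at least $b\log h$ for a fixed $b>2$, the probability of reporting a change near the true one and then failing to declare it significant tends to zero whenever $\kappa\to\infty$ (Theorem~\ref{thm:main}). This is our main result. The bound depends neither on the length $T$ of the series nor on the variances away from the change.
\item The same statement is false for arbitrary detection methods, whichever valid test is used (Proposition~\ref{prop:lower}). It becomes true for every method if the reported locations are rounded (Corollary~\ref{cor:round}).
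\item A different conditional test is exactly valid without Gaussianity or a known mean, needs only $O(h)$ runs of the detection method, and has comparable power guarantees (Theorem~\ref{thm:swap} and Corollary~\ref{cor:swap}).
\end{enumerate}
By comparison, the simultaneous threshold of \citet{tune} requires $\kappa$ to be at least of order $\sqrt{\log(T/h)}$. That method controls the family-wise error rate, which is a different guarantee from the conditional one studied here.

Section~\ref{sec:test} recalls the test, and Section~\ref{sec:methods} shows how to calculate it. Section~\ref{sec:power} contains the results on power. Section~\ref{sec:ext} treats general detection methods and general noise, and Section~\ref{sec:disc} discusses what remains open. Proofs are in the supplementary material.

\section{Testing for a change in variance}\label{sec:test}

The data $\bX=(X_1,\ldots,X_T)$ follow
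\begin{equation}\label{eq:model}
X_t=\mu+\sigma_t\epsilon_t,\qquad t=1,\ldots,T,
\end{equation}
where the $\sigma_t$ are positive constants. Until Section~\ref{sec:swap} the $\epsilon_t$ are independent $N(0,1)$ variables and $\mu$ is known, so we set $\mu=0$. Write $Y_t=X_t^2$ and $(s,e]=\{s+1,\ldots,e\}$, and let $\bar Y_B$ be the average of $Y_t$ over $t\in B$. A detection method is a measurable map $\cM$ from data sets to sets of locations. Any external randomness that it uses is held fixed.

For a location $\tau$ with $h\le\tau\le T-h$, the null hypothesis is
\[
H_0(\tau):\ \sigma_{\tau-h+1}=\cdots=\sigma_{\tau+h}.
\]
We call $(\tau-h,\tau+h]$ the window. The test statistic and its standardised version are
\[
\phi_\tau=\frac{\sum_{t\in(\tau-h,\tau]}Y_t}{\sum_{t\in(\tau-h,\tau+h]}Y_t},
\qquad z_\tau=\sqrt h\,(2\phi_\tau-1).
\]
Under $H_0(\tau)$, $\phi_\tau$ has distribution $\pi=\mathrm{Beta}(h/2,h/2)$, and $z_\tau$ is approximately standard normal.

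\subsection{Post-selection inference}

Following \citet{cf24}, we condition on the data outside the window, the sum of squares within it, and the two halves of the window each scaled to unit length. Call this information $\cA_\tau$. The data sets consistent with it are $\bX'(\phi)$, $0<\phi<1$, where
\[
X'_t(\phi)=\begin{cases}
\sqrt{\phi/\phi_\tau}\;X_t & t\in(\tau-h,\tau],\\
\sqrt{(1-\phi)/(1-\phi_\tau)}\;X_t & t\in(\tau,\tau+h],\\
X_t&\text{otherwise.}
\end{cases}
\]
The selection set $\cS_\tau=\{\phi:\tau\in\cM(\bX'(\phi))\}$ is a function of $\cA_\tau$. The two-sided $p$-value is
\begin{equation}\label{eq:p}
p_\tau=\frac{\pi\{\phi\in\cS_\tau:\ |\phi-\frac12|\ge|\phi_\tau-\frac12|\}}{\pi(\cS_\tau)},
\end{equation}
with $0/0=1$. Under $H_0(\tau)$ it is uniform given $\tau\in\cM(\bX)$.

\section{Methods}\label{sec:methods}

\subsection{Detection based on the likelihood}\label{sec:lr}

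Give a segment $B$ the cost $c(B)=|B|\log\bar Y_B$. Twice the log likelihood ratio for a change at $t$ within $(s,e]$ is
\[
\Lambda_{s,e}(t)=c((s,e])-c((s,t])-c((t,e]).
\]
We allow a minimum segment length $m\ge1$, and always maximise $\Lambda_{s,e}$ over the admissible splits $s+m\le t\le e-m$. Let $\beta$ be a penalty or threshold. We consider two kinds of method.

\emph{Penalised likelihood} minimises $\sum_B\{c(B)+\beta\}$ over segmentations of $(0,T]$. This is the problem solved by PELT.

An \emph{interval method} has a family of $Q\le T^2$ intervals. It uses the data only through the maximiser of $\Lambda_{s,e}$ on each of these, and through comparisons of the maxima with each other and with $\beta$. Binary segmentation, wild and seeded binary segmentation, and narrowest-over-threshold are of this kind, whether they stop at a threshold or after a fixed number of changes.

\subsection{Calculating the post-selection $p$-value}

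Along $\bX'(\phi)$ the costs are not linear in $\phi$. What matters, however, is only how often they can cross.

\begin{lemma}\label{lem:zeros}
Let $u(\phi)=u_0+\sum_{i=1}^q u_i\log(a_i+a_i'\phi)$, where each $a_i+a_i'\phi$ is positive on $(0,1)$. Unless $u$ vanishes identically, it has at most $q$ zeros in $(0,1)$. If $u$ is not constant, its stationary points are roots of a non-zero polynomial of degree less than $q$.
\end{lemma}

Every segment inside the left half of the window contributes a constant plus a multiple of $\log\phi$ to the cost, and similarly on the right. At most three segments straddle an edge or the centre of the window. So Lemma~\ref{lem:zeros} applies with $q=8$ to the difference in cost of \emph{any} two segmentations, however many changes they contain.

We work in real arithmetic. Finding the zeros of a function as in Lemma~\ref{lem:zeros} with $q\le8$ counts as one operation; numerically, this is bisection on at most eight monotone pieces. The notation $\tO$ hides powers of $\log T$.

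\begin{theorem}\label{thm:exact}
For the methods of Section~\ref{sec:lr}, with probability one, the map $\phi\mapsto\cM(\bX'(\phi))$ is piecewise constant.
\begin{enumerate}
\item[(a)] For penalised likelihood it has $\tO(Th^3)$ pieces. These pieces, and $\cS_\tau$, can be found in $\tO(T^2+Th^3)$ operations.
\item[(b)] For an interval method it has $\tO(Q^2T)$ pieces, which can be found in $\tO(Q^2T)$ operations. Both bounds become $\tO(QT)$ if the maxima are compared only with $\beta$. One run of the method on each piece gives $\cS_\tau$.
\end{enumerate}
\end{theorem}

Thus \eqref{eq:p} is a ratio of finite sums of incomplete Beta integrals, and no simulation is needed. Treating the optimal cost as a function of $\phi$ follows \citet{duy} and \citet{jewell}, whose costs are piecewise quadratic. Since the whole map is found, one can equally condition on other features of $\cM(\bX)$.

\section{Power}\label{sec:power}

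\subsection{A bound for any detection method}

Conditioning on detection can turn a large value of $|z_\tau|$ into a large $p$-value. We first show that this is unlikely at any given location. It is convenient to work with $y=\log\{\phi_\tau/(1-\phi_\tau)\}$, for which $z_\tau=\sqrt h\tanh(y/2)$.

\begin{lemma}\label{lem:density}
Whatever the variances, the density $f$ of $y$ given $\cA_\tau$ is at most $\frac34\sqrt h$. Moreover, for every $a$,
\[
\sup_{x\ge a}f(x)\le\tfrac32\sqrt h\,\Pr(y\ge a-h^{-1/2}\mid\cA_\tau),
\qquad
\sup_{x\le a}f(x)\le\tfrac32\sqrt h\,\Pr(y\le a+h^{-1/2}\mid\cA_\tau).
\]
\end{lemma}

\begin{lemma}\label{lem:length}
Fix $\cA_\tau$, $\alpha\in(0,1)$ and $z_0>0$. The set of $y$ for which $\phi_\tau\in\cS_\tau$, $p_\tau>\alpha$ and $|z_\tau|\ge z_0$ has Lebesgue measure at most $4\log(1/\alpha)/(z_0\sqrt h)$.
\end{lemma}

Multiplying the bound on the density by the bound on the measure gives the next result.

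\begin{theorem}\label{thm:any}
For every detection method, every sequence of variances, and all $\alpha\in(0,1)$ and $z_0>0$,
\[
\Pr\big(\tau\in\cM(\bX),\ p_\tau>\alpha,\ |z_\tau|\ge z_0\mid\cA_\tau\big)\le\frac{3\log(1/\alpha)}{z_0}.
\]
\end{theorem}

\subsection{Likelihood-based detection}

Now suppose that there is a true change at $\tau^*$, where $2h\le\tau^*\le T-2h$, and that
\begin{equation}\label{eq:alt}
\sigma_t^2=v_1\ \text{ on }(\tau^*-2h,\tau^*],\qquad
\sigma_t^2=v_2\ne v_1\ \text{ on }(\tau^*,\tau^*+2h].
\end{equation}
The remaining variances are arbitrary. Put $\Delta=|v_1-v_2|/(v_1+v_2)$ and $\kappa=\Delta\sqrt h$. For $0\le r\le h/2$ define
\[
\Miss(r)=\Pr\big(\text{some }\tau\in\cM(\bX)\text{ has }|\tau-\tau^*|\le r\text{ and }p_\tau>\alpha\big).
\]
If $\Miss(r)\to0$ while the probability of reporting a change within $r$ of $\tau^*$ stays away from zero, then the power conditional on such a report tends to one.

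Call $\tau$ \emph{$\beta$-supported} if it maximises $\Lambda_{s,e}$ on some interval, which may depend on the data, and $\Lambda_{s,e}(\tau)\ge\beta$. The thresholded versions of all the interval methods named above report only $\beta$-supported changes. So does penalised likelihood: take $s$ and $e$ to be the neighbouring segment boundaries, and note that neither moving nor deleting $\tau$ lowers the cost.

\begin{theorem}\label{thm:main}
Fix $b>2$. Suppose that \eqref{eq:alt} holds, that $m\le\log h$, and that $\cM$ reports only $\beta$-supported changes, where $\beta\ge b\log h$. There is a constant $C$, depending only on $b$, such that for $\kappa\ge2$, $0<\alpha\le\frac12$ and $0\le r\le h/2$,
\[
\Miss(r)\le C\left\{\frac{\log(1/\alpha)}{\kappa}\,\min(1+r\Delta^2,\ \log\kappa)+h^{-(b-2)/4}\right\}.
\]
In particular, for fixed $\alpha$, $\Miss(h/2)\to0$ whenever $\kappa\to\infty$.
\end{theorem}

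Any penalty $\beta=b\log T$ with $b>2$ is covered, whatever the value of $h$. Note that $\kappa$ may grow much more slowly than $\sqrt\beta$. Such a change can still be detected, because detection uses whole segments while the test uses only the window. Since $\kappa\le\sqrt h$, the last term can be dropped when $b\ge4$. For $r$ of order $\Delta^{-2}$, the usual accuracy of a changepoint estimate, the bound is then of order $1/\kappa$.

Summing Theorem~\ref{thm:any} over locations would give only $r/\kappa$, which is useless for small changes. The improvement comes from the fact that a likelihood ratio is maximised at a vertex of the convex hull of the cumulative sums, and a random walk has few such vertices. \citet{romano} and \citet{ward} use this fact to speed up online detection. For an integer $1\le n_\tau\le h$, define the events
\begin{align*}
V_\tau^+&=\Big\{\min_{k\le n_\tau}\bar Y_{(\tau-k,\tau]}\ge\max_{k\le n_\tau}\bar Y_{(\tau,\tau+k]}\Big\},\\
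W_\tau^+&=\Big\{e^{1/\sqrt h}\min_{k\le n_\tau}\bar Y_{(\tau-k,\tau]}\ge\max_{k\le n_\tau}\bar Y_{(\tau,\tau+k]}\Big\}.
\end{align*}
Define $V^-_\tau$ and $W^-_\tau$ by exchanging the two sides of $\tau$. If $n_\tau=0$, let all four events be the whole sample space.

\begin{lemma}\label{lem:few}
Under the assumptions of Theorem~\ref{thm:main}, and for $h$ larger than a constant depending on $b$, there are deterministic integers $0\le n_\tau\le h/2$ and an event $F$ such that:
\begin{enumerate}
\item[(i)] $\Pr(F^c)\le Ch^{-(b-2)/4}$;
\item[(ii)] on $F$, the event $V_\tau^+\cup V_\tau^-$ occurs for every $\beta$-supported $\tau$ within $h/2$ of $\tau^*$;
\item[(iii)] $\sum_{|\tau-\tau^*|\le r}\{\Pr(W_\tau^+)+\Pr(W^-_\tau)\}\le C\min(1+r\Delta^2,\log\kappa)$.
\end{enumerate}
\end{lemma}

Given $\cA_\tau$, the events $V_\tau^\pm$ are half-lines in $y$. This is what lets us combine Lemma~\ref{lem:few} with Lemmas~\ref{lem:density} and~\ref{lem:length}, without knowing how the method behaves on the perturbed data sets.

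\subsection{Limits on power}

Call any family of $p$-values \emph{valid} for $\cM$ if $\Pr(\tau\in\cM(\bX),\,p_\tau\le\alpha)\le\alpha\Pr(\tau\in\cM(\bX))$ whenever $H_0(\tau)$ holds. The following bounds apply to every valid family, including those that condition on less than $\cA_\tau$.

\begin{proposition}\label{prop:lower}
Suppose that \eqref{eq:alt} holds, and that valid $p$-values are used.
\begin{enumerate}
\item[(a)] Let $\Delta\le\frac14$. If a method never reports more than one change within $h/2$ of $\tau^*$, and reports one with probability $q$, then $\Miss(h/2)\ge(1-\alpha)^2q^4e^{-45\kappa^2}$.
\item[(b)] Let $\kappa\ge2$, $\alpha\le\frac14$ and $r\le h/2$. Suppose that a method reports a change within $r$ of $\tau^*$ with probability at least $\frac12$. Then there is a method that reports a subset of its changes and has $\Miss(r)\ge1/(120\kappa)$.
\item[(c)] For each $\eta>0$ and integer $1\le r\le h/2$, there is a method that always reports exactly one change, within $r$ of $\tau^*$, and has $\Miss(r)\ge1-e^\eta\alpha-4\kappa^2/(\eta r)^2$.
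\end{enumerate}
\end{proposition}

Part (a) covers the method that always reports $\tau^*$, and shows that the condition $\kappa\to\infty$ cannot be weakened. Discarding changes leaves the others supported, so part (b) shows that the rate $1/\kappa$ cannot be improved over the class in Theorem~\ref{thm:main}. Part (c), with $r=\lfloor h/2\rfloor$ and $h\to\infty$, shows that some restriction on the method is needed. A method can encode the evidence for the change in the location it reports, and leave power close to $\alpha$ however large $\kappa$ is. The methods constructed in (b) and (c) depend on $\tau^*$, $v_1$ and $v_2$.

\section{Extensions}\label{sec:ext}

\subsection{Other changepoint detection methods}

The obstruction in Proposition~\ref{prop:lower}(c) disappears if locations are reported less precisely. Given any method, \emph{round} it by moving each reported change to the nearest multiple of $\lceil h/4\rceil$, and apply the test to the rounded method. Detection still uses all the data. The window is now centred at the rounded location, and validity is conditional on that location being reported.

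\begin{corollary}\label{cor:round}
Under \eqref{eq:alt}, every rounded method satisfies
\[
\Miss(h/2)\le\frac{180\log(1/\alpha)}{\kappa}+\frac{2048}{\kappa^2}.
\]
\end{corollary}

\subsection{Unknown mean and non-Gaussian noise}\label{sec:swap}

Without Gaussianity it is natural to permute the data, and keep those permutations for which $\tau$ is still reported; compare the selective randomisation tests of \citet{freidling}. Such permutations may be too rare to find by simulation. We avoid this by conditioning on a random path of permutations through the observed data, which plays the part of $\bX'(\phi)$.

Choose $n\le h/2$. Cut the first $2n$ observations of the window into $n$ consecutive blocks of length two, and do the same with the last $2n$. Pair the $i$th left block with the $i$th right block. Give a block $(x,x')$ the score $|x-x'|$, which does not involve $\mu$. Call a pair \emph{positive} if its left block has the higher score, and \emph{negative} otherwise. Let $K$ be the number of positive pairs. The \emph{swap test} is as follows.
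\begin{enumerate}
\item List the positive pairs in uniformly random order, followed by the negative pairs in uniformly random order.
\item For $k=0,\ldots,n$, form $\bX^{(k)}$ by swapping blocks within pairs so that exactly the first $k$ pairs in the list are positive. Thus $\bX^{(K)}=\bX$.
\item Run the detection method on each data set to obtain $\widetilde\cS=\{k:\tau\in\cM(\bX^{(k)})\}$.
\item With $U$ an independent uniform variable on $(0,1)$, report
\[
\tilde p_\tau=\frac{\sum_{k\in\widetilde\cS}\binom nk\big[\mathbb I\{|k-\frac n2|>|K-\frac n2|\}+U\,\mathbb I\{|k-\frac n2|=|K-\frac n2|\}\big]}{\sum_{k\in\widetilde\cS}\binom nk}.
\]
\end{enumerate}
This takes $n+1$ runs of the method, however rare the selection event is.

\begin{theorem}\label{thm:swap}
Let $X_1,\ldots,X_T$ be independent with arbitrary densities, and let $\cM$ be any detection method.
\begin{enumerate}
\item[(a)] If the observations in the window are identically distributed, then $\tilde p_\tau$ is exactly uniform given $\tau\in\cM(\bX)$.
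\item[(b)] Let $f_i$ be the density of the $i$th pair, and $f_i^*$ its density after a swap. Put $d=|\E K/n-\frac12|$ and $\omega(\lambda)=\max_i\int(f_i^*-\lambda f_i)_+$. If $d>0$, then for all $\lambda\ge1$ and $\alpha\in(0,1)$,
\[
\Pr\big(\tau\in\cM(\bX),\ \tilde p_\tau>\alpha\big)\le e^{-nd^2/2}+\frac{2\log(3/\alpha)}{d}\Big\{3\sqrt{\lambda/n}+\omega(\lambda)\Big\}.
\]
\end{enumerate}
\end{theorem}

Here $d\sqrt n$ takes the place of $\kappa$, and $\omega$ measures how easily a single swap could be recognised. In the next result, $\Miss$ is defined using $\tilde p_\tau$.

\begin{corollary}\label{cor:swap}
Assume \eqref{eq:model} and \eqref{eq:alt}, where the $\epsilon_t$ are independent with a fixed, positive, absolutely continuous density that has finite Fisher information for scale. Fix $\alpha$ and take $n=\lfloor h/4\rfloor$. Suppose that $\kappa\to\infty$, with $\Delta$ bounded away from one.
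\begin{enumerate}
\item[(a)] For any $\mu$ and any sequence of rounded methods, $\Miss(h/2)\to0$.
\item[(b)] Suppose also that $\mu=0$, that the density is bounded, and that $\E e^{t\epsilon_1^2}<\infty$ for some $t>0$. If $b$ exceeds a constant depending on the density, then the methods of Theorem~\ref{thm:main}, without rounding, have $\Miss(r)\to0$ for $r=O(\Delta^{-2})$.
\end{enumerate}
\end{corollary}

\section{Discussion}\label{sec:disc}

For the standard likelihood-based methods, the post-selection $p$-value for a change in variance can be calculated exactly, and conditioning on detection does not raise the order of signal needed for consistency. With rounding and the swap test, these conclusions extend to arbitrary detection methods and to non-Gaussian noise.

The results concern rates. The constants are large, we do not claim that the power equals that of the $F$-test at fixed $\kappa$, and we have not carried out a numerical study. When $r$ is much larger than $\Delta^{-2}$, our upper and lower bounds differ by a factor of up to $\log\kappa$, and we do not know whether this factor is needed for penalised likelihood. All the results assume independent observations. Serial dependence, which matters for financial data, would require a different way of perturbing the window.

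\newpage
\begin{center}\Large Supplementary Material\end{center}
\appendix

\section{Proofs of Lemma \ref{lem:zeros} and Theorem \ref{thm:exact}}

\begin{proof}[Proof of Lemma~\ref{lem:zeros}]
The function $u'(\phi)\prod_i(a_i+a_i'\phi)$ is a polynomial of degree less than $q$. If it is zero then $u$ is constant. Otherwise Rolle's theorem shows that $u$ has at most $q$ zeros.
\end{proof}

We use the following fact about envelopes \citep[Chapters 1, 3 and 6]{sharir}. Take $M$ continuous functions, each defined on an interval, any two of which agree at no more than $q$ points, where $q$ is fixed. Suppose that these points can be found in constant time. Then the pointwise minimum has $O(M\log M)$ pieces, and it can be constructed in $O(M\log^2M)$ operations. The same holds for the maximum.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Write $c_\phi(B)$ for the cost of $B$ under $\bX'(\phi)$. The sum of squares on $B$ is a positive affine function of $\phi$, whose coefficients are available in constant time from cumulative sums. It is constant if $B$ avoids the window or contains it. If $B$ lies in the left half, then $c_\phi(B)=c(B)+|B|\log(\phi/\phi_\tau)$, and similarly on the right. So the cost of a segmentation involves $\log\phi$, $\log(1-\phi)$ and at most three other non-constant logarithms. Lemma~\ref{lem:zeros} therefore applies with $q\le8$ to the difference of two such costs. It also applies to the difference of two likelihood ratios, and to $\Lambda_{s,e}(t)-\beta$.

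As a function of $(Y_1,\ldots,Y_T)$, each of these finitely many differences is a constant plus a non-trivial combination of logarithms of non-proportional linear forms. It is analytic and not constant, so it is almost surely non-zero at the observed data. Hence, almost surely, none vanishes identically in $\phi$, and the fact about envelopes applies.

(a) Give infinite cost to segments shorter than $m$. Let $\Gamma(s,e)$ be the minimal penalised cost of the observed data on $(s,e]$, with $\Gamma(s,s)=0$. Dynamic programming gives all $\Gamma(0,s)$ and $\Gamma(e,T)$ in $O(T^2)$ operations, and all values within the window in $O(h^3)$.

Let $L_t(\phi)$ and $R_t(\phi)$ be the minimal penalised costs of $\bX'(\phi)$ on $(0,t]$ and $(t,T]$. For $t\le\tau-h$, $L_t$ is constant. For $\tau-h<t\le\tau$, minimising over the segment $(s,u]$ that contains $\tau-h+1$ gives
\[
L_t(\phi)=\min_{s\le\tau-h<u\le t}\big\{\Gamma(0,s)+c_\phi((s,u])+\beta+\Gamma(u,t)+(t-u)\log(\phi/\phi_\tau)\big\}.
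\]
This is an envelope of at most $Th$ functions, so it has $\tO(Th)$ pieces. The functions $R_t$, $t\ge\tau$, are treated symmetrically. Finding all of them takes $\tO(Th^2)$ operations.

The optimal cost of $\bX'(\phi)$ is the minimum of $L_\tau+R_\tau$, which corresponds to a change at $\tau$, and the functions
\[
L_s(\phi)+c_\phi((s,e])+\beta+R_e(\phi),\qquad s<\tau<e.
\]
We divide the latter into three groups.
\begin{itemize}
\item If $s\le\tau-h$ and $e\ge\tau+h$, the function is constant. The smallest is found in $O(T^2)$ operations.
\item Suppose that $s\le\tau-h$ and $e<\tau+h$. For each $e$, first minimise over $s$ and then add $R_e$. This gives $\tO(Th^2)$ pieces in all. The mirror case is the same.
\item Otherwise there are at most $h^2$ pairs $(s,e)$, each giving $\tO(Th)$ pieces.
\end{itemize}
We now take the envelope of these $\tO(Th^3)$ pieces, together with those of $L_\tau+R_\tau$. Each of its pieces belongs to a single segmentation. Up to endpoints, $\cS_\tau$ is the union of the pieces that come from $L_\tau+R_\tau$.

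(b) For each of the $Q$ intervals, the upper envelope over $t$ of $\Lambda_{s,e}(t)$ has $\tO(T)$ pieces. By merging breakpoints and using Lemma~\ref{lem:zeros}, we find its $\tO(T)$ crossings with $\beta$, or with any other such envelope, in $\tO(T)$ operations. Sort all the breakpoints and all the crossings that the method uses. Between consecutive points no maximiser or comparison changes, so neither does the output.
\end{proof}

\section{Proofs of Lemmas \ref{lem:density} and \ref{lem:length}}

\begin{proof}[Proof of Lemma~\ref{lem:density}]
Write each half of the window in polar coordinates. Given the unit vectors $u^l$ and $u^r$, the two sums of squares are independent gamma variables with shape $h/2$. Their rates are $\frac12\sum_t(u_t^l)^2/\sigma_t^2$ and $\frac12\sum_t(u_t^r)^2/\sigma_t^2$. Conditioning on their total, and writing $\phi=e^y/(1+e^y)$, we obtain
\[
f(y)\propto\{\phi(1-\phi)\}^{h/2}e^{-\theta\phi}.
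\]
Here $\theta$ depends on $\cA_\tau$ and the variances, and is zero under $H_0(\tau)$. For $\psi=\log f$,
\[
\psi'(y)=\tfrac h2(1-2\phi)-\theta\phi(1-\phi),\qquad
\psi''(y)=-h\phi(1-\phi)-\theta\phi(1-\phi)(1-2\phi).
\]
The first expression is a polynomial in $\phi$ of degree at most two, positive at $0$ and negative at $1$. So $f$ is unimodal, and at its mode $y_0$ we have $|\theta|\phi(1-\phi)\le h/2$. Since $\log\{\phi(1-\phi)\}$ is $1$-Lipschitz in $y$, it follows that $|\psi''|\le h/4+eh/2\le2h$ on $[y_0-1,y_0+1]$. Hence each side of $y_0$ has probability at least
\[
f(y_0)\int_0^1e^{-hx^2}\,dx\ \ge\ \tfrac23h^{-1/2}f(y_0).
\]
This gives $f(y_0)\le\frac34\sqrt h$. It also gives the bound on $\sup_{x\ge a}f(x)$ when $a-h^{-1/2}\le y_0$. In the other case $f$ decreases on $[a-h^{-1/2},\infty)$, so the supremum is $f(a)\le\sqrt h\int_{a-h^{-1/2}}^af$. The bound on $\sup_{x\le a}f(x)$ is symmetric.
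\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:length}]
We may assume that $\pi(\cS_\tau)>0$ and $z_0<\sqrt h$. Define $x_0$ by $z_0=\sqrt h\tanh(x_0/2)$. The null density of $y$ is proportional to $w(y)=\cosh(y/2)^{-h}$, and
\[
-(\log w)'(x)=\tfrac h2\tanh(x/2)\ge s:=\tfrac12z_0\sqrt h\qquad\text{for }x\ge x_0.
\]
For $x>0$, let $\chi(x)\in\{0,1,2\}$ count how many of $y=x$ and $y=-x$ lead to selection. The $p$-value at $|y|=x$ is $\int_x^\infty\chi w\big/\int_0^\infty\chi w$, which is continuous and non-increasing. Let $x_1$ be the first point at which it equals $\alpha$. If $x_1\le x_0$ there is nothing to prove. Otherwise the measure to be bounded is $\ell=\int_{x_0}^{x_1}\chi$.

On $[x_0,x_1]$ we have $w(x)\ge w(x_1)e^{s(x_1-x)}$. Subject to $0\le\chi\le2$, the integral of $\chi$ against this lower bound is smallest when $\chi=2$ on $[x_1-\ell/2,x_1]$. Therefore
\[
\frac{2w(x_1)}{s}\big(e^{s\ell/2}-1\big)\le\int_0^{x_1}\chi w
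=\frac{1-\alpha}{\alpha}\int_{x_1}^\infty\chi w\le\frac{1-\alpha}{\alpha}\cdot\frac{2w(x_1)}{s}.
\]
So $\ell\le2\log(1/\alpha)/s$, as required.
\end{proof}

\section{Proof of Lemma \ref{lem:few}}

Let $g(x)=x-1-\log x$ and $D(B,v)=|B|\,g(\bar Y_B/v)\ge0$. Then
\begin{equation}\label{eq:var}
\sum_{t\in B}(Y_t/v+\log v-1)=c(B)+D(B,v).
\end{equation}
Consequently, for adjacent intervals $B$ and $B'$,
\begin{equation}\label{eq:split}
c(B\cup B')-c(B)-c(B')=\min_v\{D(B,v)+D(B',v)\},
\end{equation}
and the minimum is attained at $v=\bar Y_{B\cup B'}$. Call an interval $J$ \emph{$\gamma$-flat} if there is a single $v>0$ such that $D(B,v)+D(B',v)\le\gamma$ for all adjacent intervals $B,B'\subset J$.

We need two inequalities for $g$. The first is
\begin{equation}\label{eq:g1}
|x-1|\le\sqrt{2g(x)}+g(x).
\end{equation}
For $x\le1$ this follows from $g(x)\ge(x-1)^2/2$. For $x\ge1$ it follows from $g(1+a+a^2/2)\ge a^2/2$, $a\ge0$. The second is that, for $0<\eta<1$,
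\begin{equation}\label{eq:g2}
g(xw)\le(1+\eta)g(x)+2(w-1)^2/\eta\qquad\text{if }|w-1|\le\eta/2.
\end{equation}
To see this, write $g(xw)=g(x)+g(w)+(x-1)(w-1)$. Then use $g(w)\le(w-1)^2$, inequality \eqref{eq:g1}, and $\sqrt{2g(x)}\,|w-1|\le\eta g(x)/2+(w-1)^2/\eta$.

\subsection{Three preliminary results}

The first result is deterministic.

\begin{lemma}\label{lem:arms}
Let $0<\eta<1$, $R=576/\eta^2$, $\gamma>0$, and let $N\ge R\gamma$ be an integer. Suppose that $J=(\tau-N,\tau+N]$ is $\gamma$-flat and that $\tau$ is $(1+2\eta)\gamma$-supported. If $n_\tau+m\le N/R$, then $V_\tau^+\cup V_\tau^-$ occurs.
\end{lemma}

\begin{proof}
Let $(s,e]$ be the supporting interval, and let $v$ be as in the definition of flatness. We first show that $\tau-s$ and $e-\tau$ both exceed $N/R$. By symmetry, suppose for a contradiction that $k=\tau-s\le N/R$. Put $B_1=(s,\tau]$ and $v'=\bar Y_{(\tau,e]}$.

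If $e\le\tau+N$, flatness and \eqref{eq:split} give $\Lambda_{s,e}(\tau)\le\gamma$, which is impossible. So $e>\tau+N$, and $s+N$ is an admissible split. Let $B=(\tau,s+N]$ and $B_2=(s+N,e]$. By \eqref{eq:split}, the optimality of $\tau$, and flatness, in that order,
\begin{align*}
c(B_1)+c(B)+c(B_2)+D(B,v')&\le c(B_1)+c(B\cup B_2)\\
&\le c(B_1\cup B)+c(B_2)\le c(B_1)+c(B)+c(B_2)+\gamma.
\end{align*}
Thus $D(B,v')\le\gamma$. Also $D(B,v)\le\gamma$ and $|B|\ge N/2$. By \eqref{eq:g1}, both $\bar Y_B/v$ and $\bar Y_B/v'$ are within $3\sqrt{\gamma/N}$ of one. Hence $|v/v'-1|\le12\sqrt{\gamma/N}\le\eta/2$. Now \eqref{eq:split} and \eqref{eq:g2} give
\[
\Lambda_{s,e}(\tau)\le D(B_1,v')\le(1+\eta)D(B_1,v)+\frac{288k\gamma}{\eta N}\le(1+\tfrac32\eta)\gamma,
\]
a contradiction.

It follows that $\tau\pm k$ is admissible for every $k\le n_\tau$. Let $v_l=\bar Y_{(s,\tau]}$ and $v_r=\bar Y_{(\tau,e]}$. These differ, because $\Lambda_{s,e}(\tau)>0$. Suppose that $v_l>v_r$. Moving the split to $\tau\pm k$, while keeping the fitted variances $v_l$ and $v_r$, cannot reduce the total of \eqref{eq:var} over the two segments. Therefore
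\[
\bar Y_{(\tau-k,\tau]}\ \ge\ \frac{\log(v_l/v_r)}{1/v_r-1/v_l}\ \ge\ \bar Y_{(\tau,\tau+k]}\qquad\text{for all }k\le n_\tau,
\]
which gives $V_\tau^+$. If $v_l<v_r$ we get $V_\tau^-$.
\end{proof}

Write $\xi_t=\epsilon_t^2$. The next proof uses the peeling argument of \citet{garivier}.

\begin{lemma}\label{lem:flat}
Let $b>2$ and $\gamma_0=\frac14(2+3b)\log h$. Let $F$ be the event that $|B|g(\bar\xi_B)+|B'|g(\bar\xi_{B'})\le\gamma_0$ for all adjacent intervals $B,B'\subset(\tau^*-2h,\tau^*+2h]$. Then $\Pr(F^c)\le Ch^{-(b-2)/4}$.
\end{lemma}

\begin{proof}
Let $\bar\xi_k$ be the running mean of independent $\chi^2_1$ variables, and put $M=\max_{k\le4h}k\,g(\bar\xi_k)$. For $u>0$, the process $\exp[\frac k2\{(1-1/u)\bar\xi_k-\log u\}]$ is a martingale with mean one. It is at least $e^{kg(u)/2}$ if $\bar\xi_k\ge u>1$ or $\bar\xi_k\le u<1$.

For $x\ge1$, cover $[1,4h]$ by $O(x\log h)$ ranges of the form $[k_1/(1+1/x),k_1]$. Suppose that $kg(\bar\xi_k)\ge x$ for some $k$ in such a range. Then, for one of the two solutions of $g(u)=x/k_1$, the martingale reaches $e^{(x-1)/2}$. The maximal inequality gives $\Pr(M\ge x)\le Cxe^{-x/2}\log h$. Hence $\E e^{aM}\le C_a\log h$ for $0<a<\frac12$.

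There are fewer than $4h$ choices for the boundary between $B$ and $B'$. For each choice, the maxima to its left and right are independent. So $\Pr(F^c)\le4h(C_a\log h)^2e^{-a\gamma_0}$. As $a\uparrow\frac12$, the exponent of $h$ tends to $-\frac38(b-2)$, and the result follows.
\end{proof}

\begin{lemma}\label{lem:vertex}
Let $\bar\xi_k$ and $\bar\xi_k'$ be the running means of two independent i.i.d.\ sequences, with a common continuous distribution that has mean one and a finite third absolute moment. For a constant $C$ depending only on this distribution, and all $n\ge1$,
\[
\Pr\Big\{(1+17/\sqrt n)\min_{k\le n}\bar\xi_k\ge\max_{k\le n}\bar\xi'_k\Big\}\le C/n.
\]
\end{lemma}

\begin{proof}
Let $Z_k$ be a random walk with steps distributed as $\xi_1-1$, or as $1-\xi_1$, and let $A=\min_{k\le n}Z_k/k$. We claim that
\begin{equation}\label{eq:walk}
\Pr(A\ge-x)\le C(x+n^{-1/2})\quad\text{for }x\ge0,\qquad \E A_+\le C/n.
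\end{equation}
For the first bound we may take $x\le1$. Let $q_k=\Pr(Z_i+ix\ge0\text{ for all }i\le k)$. Sparre Andersen's identity \citep[Section XII.7]{feller} states that
\[
\sum_{k\ge0}q_ks^k=\exp\Big\{\sum_{k\ge1}\frac{s^k}{k}\Pr(Z_k+kx\ge0)\Big\},\qquad0<s<1.
\]
By the Berry--Esseen theorem, $\Pr(Z_k+kx\ge0)\le\frac12+C(x\sqrt k+k^{-1/2})$. Take $l=\lfloor\min(n,x^{-2})\rfloor$ and $s=e^{-1/l}$. The right side of the identity is then at most $C\sqrt l$, and the left side is at least $lq_l/e$. So $q_n\le q_l\le C/\sqrt l$.

For the second bound, let $\nu$ be the first $k$ with $Z_k<0$. A walk with mean zero and finite variance has $\E|Z_\nu|<\infty$ \citep[Section XVIII.5]{feller}. By optional stopping,
\[
n\,\E A_+\le\E(Z_n;\,\nu>n)=-\E(Z_\nu;\,\nu\le n)\le\E|Z_\nu|.
\]

Now put $A=\min_{k\le n}\bar\xi_k-1$, $A'=1-\max_{k\le n}\bar\xi'_k$ and $\delta=17/\sqrt n$. The variables $A$ and $A'$ are independent and both satisfy \eqref{eq:walk}. The event in the lemma is $(1+\delta)A+A'\ge-\delta$. When $A\ge0$, it implies $A'\ge-\delta-18A$. When $A<0$, it implies $A'\ge-\delta$ and $A\ge-\delta-A'_+$. Its probability is therefore at most
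\[
C\,\E\big(n^{-1/2}+A;\ A\ge0\big)+C\,\E\big(n^{-1/2}+A'_+;\ A'\ge-\delta\big)\le C/n.\qedhere
\]
\end{proof}

\subsection{Completing the proof}

Take $F$ and $\gamma_0$ from Lemma~\ref{lem:flat}, which proves (i). Let $\gamma=\frac18(2+7b)\log h$, so that $\gamma_0<\gamma<b\log h$. Choose $\eta\in(0,1)$, depending only on $b$, with $(1+2\eta)\gamma_0\le\gamma$ and $(1+2\eta)\gamma\le b\log h$. Put
\[
R=576/\eta^2,\qquad N_0=\max(R\gamma,\Delta^{-2}).
\]
Since $\Delta^{-2}=h/\kappa^2$, we have $N_0\le h/4$ for large $h$. Choose $\Delta_0\le\eta/6$, depending only on $b$, so small that $72(1+R\gamma\Delta_0^2)/\eta\le\eta\gamma_0$ for large $h$. For each $\tau$, write $j=|\tau-\tau^*|\le h/2$. There are three cases.

\emph{Case 1: $j\ge N_0$.} Take $N=j$. The variance is constant on $J=(\tau-N,\tau+N]$, so $J$ is $\gamma$-flat on $F$.

\emph{Case 2: $j<N_0$ and $\Delta\le\Delta_0$.} Take $N=\lceil N_0\rceil$. For $B\subset J$ we have $\bar Y_B/v_1=w_B\bar\xi_B$, where $w_B$ lies between $1$ and $v_2/v_1$. So $|w_B-1|\le3\Delta\le\eta/2$. Since $|J|\le4N_0$, inequality \eqref{eq:g2} shows that on $F$,
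\[
D(B,v_1)+D(B',v_1)\le(1+\eta)\gamma_0+72N_0\Delta^2/\eta\le(1+2\eta)\gamma_0\le\gamma.
\]
Again $J$ is $\gamma$-flat.

\emph{Case 3: $j<N_0$ and $\Delta>\Delta_0$.} Set $n_\tau=0$, so that (ii) is trivial. For large $h$ we have $N_0=R\gamma$, and $\kappa\ge\Delta_0\sqrt h$. So the number of such $\tau$ with $j\le r$ is at most
\[
\min(2r+1,\,2R\gamma+1)\le C\min(1+r\Delta^2,\,\log\kappa).
\]

In Cases 1 and 2, set $n_\tau=\lceil\max(j,\Delta^{-2})/(4R)\rceil$. For large $h$, $n_\tau\le N/(2R)$. Also $m\le\gamma/2\le N/(2R)$. So Lemma~\ref{lem:arms} gives (ii).

It remains to bound $\Pr(W_\tau^\pm)$ in these two cases. If $j\ge\Delta^{-2}$, then $n_\tau\le j$ and the variance is constant on $(\tau-n_\tau,\tau+n_\tau]$. Otherwise we are in Case 2 and $n_\tau\le2\Delta^{-2}$, so the variances differ by a factor of at most $1+3\Delta\le1+5/\sqrt{n_\tau}$. As $e^{1/\sqrt h}(1+5/\sqrt{n_\tau})\le1+17/\sqrt{n_\tau}$, Lemma~\ref{lem:vertex} gives
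\[
\Pr(W_\tau^\pm)\le C/\max(j,\Delta^{-2}).
\]
Finally, $\sum_{0\le j\le r}1/\max(j,\Delta^{-2})$ is at most $1+r\Delta^2$, and also at most $3+\log(h\Delta^2)=3+2\log\kappa$. This proves (iii).\qed

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:round}}

Let $G$ be the event that $|z_\tau|\ge\kappa/12$ for every $\tau$ within $h/2$ of $\tau^*$. We first show that
\begin{equation}\label{eq:G}
\Pr(G^c)\le2048/\kappa^2.
\end{equation}
Put $v=\max(v_1,v_2)$. The variables $Y_t-\sigma_t^2$ on $(\tau^*-2h,\tau^*+2h]$ have total variance at most $8hv^2$. By Kolmogorov's inequality, all their partial sums are at most $h\Delta v/16$ in absolute value, except with probability $2048/\kappa^2$. The expected sums of squares in the two halves of the window at $\tau$ differ by $(h-|\tau-\tau^*|)|v_1-v_2|\ge h\Delta v/2$. So, when the partial sums obey this bound, the observed sums differ by at least $h\Delta v/4$, and their total is at most $3hv$. This proves \eqref{eq:G}.

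Let $E_\tau=\{\tau\in\cM(\bX),\ p_\tau>\alpha,\ |z_\tau|\ge\kappa/12\}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By increasing $C$ we may assume that $h$ is large enough for Lemma~\ref{lem:few}. Suppose that $n_\tau\ge1$. Given $\cA_\tau$, the averages to the left of $\tau$ are proportional to $\phi_\tau$, and those to the right are proportional to $1-\phi_\tau$. So $V_\tau^+=\{y\ge a\}$ and $W^+_\tau=\{y\ge a-h^{-1/2}\}$, for some $a$ determined by $\cA_\tau$. The events $V^-_\tau$ and $W^-_\tau$ have the mirror form. Applying Lemmas~\ref{lem:density} and~\ref{lem:length} and averaging over $\cA_\tau$, we get
\[
\Pr(E_\tau\cap V_\tau^\pm)\le\frac{72\log(1/\alpha)}{\kappa}\Pr(W_\tau^\pm).
\]
For $n_\tau=0$ this follows from Theorem~\ref{thm:any}. By Lemma~\ref{lem:few}(ii),
\[
\Miss(r)\le\Pr(F^c)+\Pr(G^c)+\sum_{|\tau-\tau^*|\le r}\big\{\Pr(E_\tau\cap V_\tau^+)+\Pr(E_\tau\cap V_\tau^-)\big\}.
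\]
Parts (i) and (iii) of that lemma, together with \eqref{eq:G}, give the bound. The last claim follows because $h\ge\kappa^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:round}]
At most five multiples of $\lceil h/4\rceil$ lie within $h/2$ of $\tau^*$. For each of them, Theorem~\ref{thm:any} gives $\Pr(E_\tau)\le36\log(1/\alpha)/\kappa$. Now add \eqref{eq:G}.
\end{proof}

\section{Proof of Proposition \ref{prop:lower}}

Let $P$ be the law of the data. Let $P_0$ be obtained from it by raising the smaller of $v_1$ and $v_2$ to the larger, on the $2h$ points concerned in \eqref{eq:alt}. Under $P_0$, $H_0(\tau)$ holds for all $\tau$ within $h/2$ of $\tau^*$. Put $\rho=(1-\Delta)/(1+\Delta)$ and $L=\log(dP/dP_0)$. Under $P$, the variance of $L$ is $h(1-\rho)^2\le4\kappa^2$. Let $\bar L$ be its mean.

(a) A Gaussian integral gives
\[
\E_{P_0}e^{2L}=\{1-(\rho-1)^2\}^{-h},\qquad \E_Pe^{-2L}=\{1-(\rho^{-1}-1)^2\}^{-h}.
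\]
Since $|\rho^{\pm1}-1|\le8\Delta/3\le\frac23$, both are at most $M=e^{15\kappa^2}$. Let $A$ be the event that a change is reported within $h/2$ of $\tau^*$, and $A'$ the event that in addition its $p$-value exceeds $\alpha$. Validity gives $P_0(A')\ge(1-\alpha)P_0(A)$. The Cauchy--Schwarz inequality gives $q^2\le MP_0(A)$ and $P_0(A')^2\le MP(A')$. Combining these proves (a).

For the other two parts, suppose that $L$ lies in an interval $[a,a+\eta)$ whenever $\tau$ is reported. Then
\begin{equation}\label{eq:slice}
P(\tau\in\cM(\bX),\ p_\tau\le\alpha)\le e^{a+\eta}\alpha P_0(\tau\in\cM(\bX))\le e^\eta\alpha P(\tau\in\cM(\bX)).
\end{equation}

(b) By Chebyshev's inequality, with probability at least $\frac14$ the method reports a change within $r$ of $\tau^*$ and $|L-\bar L|<4\kappa$. Cover this range of $L$ by at most $9\kappa$ half-open unit intervals. For one of them, say $I$, the probability of such a report together with $L\in I$ is at least $1/(36\kappa)$. Let the new method keep the first such change when $L\in I$, and report nothing otherwise. By \eqref{eq:slice}, $\Miss(r)\ge(1-e/4)/(36\kappa)\ge1/(120\kappa)$.

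(c) Let $i=\lfloor(L-\bar L)/\eta\rfloor$. Report $\tau^*+i$ if $-r\le i<r$, and $\tau^*+r$ otherwise. The second case has probability at most $4\kappa^2/(\eta r)^2$. Summing \eqref{eq:slice} over the remaining locations proves the claim.\qed

\section{Proofs of Theorem \ref{thm:swap} and Corollary \ref{cor:swap}}

\begin{proof}[Proof of Theorem~\ref{thm:swap}]
(a) Condition on the unordered contents of each pair and on all other observations. The $2^n$ patterns of signs are then equally likely. A list and a value $K=k$ together determine the pattern, and occur with probability
\[
\frac{2^{-n}}{k!\,(n-k)!}=\frac1{n!}\binom nk2^{-n}.
\]
So $K$ is Binomial$(n,\frac12)$, independently of the list. Given the list as well, the set $\widetilde\cS$ is fixed, and $\tau\in\cM(\bX)$ exactly when $K\in\widetilde\cS$. Thus $\tilde p_\tau$ is the randomised tail probability of $|K-n/2|$ under its conditional distribution, and is uniform.

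(b) By symmetry, assume that $\E K=n(\frac12+d)$. Put $k_0=n(1+d)/2$ and
\[
M=\lceil\log(3/\alpha)/(2d)\rceil\le\log(3/\alpha)/d.
\]
Hoeffding's inequality gives $\Pr(K<k_0)\le e^{-nd^2/2}$. For $k\ge k_0$ we have $\binom n{k+1}/\binom nk\le(1-d)/(1+d)\le e^{-2d}$. So if $K\ge k_0$ and $\widetilde\cS$ contains $M$ points of $[k_0,K)$, then
\[
\tilde p_\tau\le\frac{2\sum_{i\ge0}e^{-2di}}{\sum_{i=1}^Me^{2di}}=\frac{2}{e^{2dM}-1}\le\alpha.
\]
It is therefore enough to bound the probability of the event $A$ that $K\in\widetilde\cS$, $K\ge k_0$, and $\widetilde\cS$ has fewer than $M$ points in $[k_0,K)$.

The sequence $\bX_j=\bX^{(\max(K-j,0))}$, $j\ge0$, is a Markov chain started at $\bX$. Each step swaps a uniformly chosen positive pair, if there is one. Call a data set \emph{marked} if $\tau$ is reported for it and it has at least $k_0$ positive pairs. Let $N_j$ be the number of marked terms among $\bX_j,\bX_{j+1},\ldots$, and put $u(x)=\E\{\min(M,N_0)\mid\bX_0=x\}$. The indicator of $A$ equals $\min(M,N_0)-\min(M,N_1)$. By the Markov property,
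\begin{equation}\label{eq:flux}
\Pr(A)=\E u(\bX_0)-\E u(\bX_1).
\end{equation}

Let $\rho_i=\min(\lambda,f_i^*/f_i)$, evaluated at the $i$th pair, so that $f_i^*-\rho_if_i=(f_i^*-\lambda f_i)_+$. Sum over the pair swapped in the first step, and change variables to the swapped data set. Since $f_i^*\ge\rho_if_i$, this gives
\[
\E u(\bX_1)\ge\E\bigg\{u(\bX)\,\frac{\sum_{i\text{ negative}}\rho_i}{K+1}\bigg\}.
\]
Put $\zeta_i=1$ if pair $i$ is positive, and $\zeta_i=-\rho_i$ otherwise. We have $0\le u\le M$, and $u(\bX)=0$ unless $K\ge n/2$. So \eqref{eq:flux} yields
\[
\Pr(A)\le\E\bigg\{u(\bX)\,\frac{1+\sum_i\zeta_i}{K+1}\bigg\}\le\frac{2M}{n}\,\E\Big(1+\sum_i\zeta_i\Big)_+.
\]
The $\zeta_i$ are independent. The probability that pair $i$ is positive is the integral of $f_i^*$ over negative pairs, so $\E\zeta_i\le\omega(\lambda)$. Also $\E\zeta_i^2\le1+\lambda\E\rho_i\le2\lambda$. The last expectation in the display is thus at most $1+n\omega(\lambda)+\sqrt{2n\lambda}\le n\omega(\lambda)+3\sqrt{n\lambda}$, and the result follows.
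\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:swap}]
For $|\tau-\tau^*|\le h/2$, all left blocks have scale $\sqrt{v_1}$ and all right blocks have scale $\sqrt{v_2}$. Let $H$ and $H'$ be independent copies of $\log|\epsilon_1-\epsilon_2|$. Since $\frac12|\log(v_1/v_2)|\ge\Delta$, we have $d\ge\frac12\Pr(|H-H'|<\Delta)$. Choose $a\ge1$ with $\Pr(|H|\le a)\ge\frac12$, and cover $[-a,a]$ by at most $3a/\Delta$ disjoint half-open intervals of length $\Delta$. The Cauchy--Schwarz inequality then gives $d\ge\Delta/(24a)$. So, uniformly over methods and over these $\tau$, the probability in Theorem~\ref{thm:swap}(b) is at most
\[
\delta=\inf_{\lambda\ge1}\big\{e^{-\kappa^2/C}+C\sqrt\lambda/\kappa+C\omega(\lambda)/\Delta\big\}.
\]

We claim that $\delta\to0$. By passing to subsequences, we may assume that $v_1/v_2$ converges in $(0,\infty)$. Suppose first that the limit is one. Finite Fisher information implies that the squared Hellinger distance between the two laws of an observation is $O(\Delta^2)$. This distance is subadditive over independent coordinates, so
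\[
\omega(4)\le4\int\big(\sqrt{f_1^*}-\sqrt{f_1}\big)^2=O(\Delta^2).
\]
Hence $\delta\to0$. If the limit is not one, then $\Delta$ stays away from zero. After removing the common location and scale, $f_1$ and $f_1^*$ converge in $L^1$ to positive densities. So $\lim_{\lambda\to\infty}\limsup\omega(\lambda)=0$, and again $\delta\to0$.

(a) As in Corollary~\ref{cor:round}, $\Miss(h/2)\le5\delta$.

(b) Rescale so that $\E\xi_1=1$, and let $I$ be the Cram\'er rate function of $\xi_1$. Near $x=1$ it is of order $(x-1)^2$, and it grows at least linearly as $x\to\infty$. The bounded density gives $\E e^{-s\xi_1}\le C/\sqrt s$, so that $I(x)\ge\frac12\log(1/x)-C$. It follows that $I\ge g/C$ on $(0,\infty)$. Chernoff's bound, applied to each of the $O(h^2)$ intervals, shows that the event $F$ of Lemma~\ref{lem:flat} has probability tending to one if $b$ is large enough.

The proofs of Lemma~\ref{lem:few}(ii) and (iii) did not use Gaussianity, so they still apply. The events $V_\tau^\pm\subset W_\tau^\pm$ depend only on observations that are not in any pair. Theorem~\ref{thm:swap}(b) holds conditionally on those observations, since fixing them merely defines another detection method. Therefore
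\[
\Miss(r)\le\Pr(F^c)+\delta\sum_{|\tau-\tau^*|\le r}\Pr(V_\tau^+\cup V^-_\tau)\le\Pr(F^c)+C\delta(1+r\Delta^2)\to0.\qedhere
\]
\end{proof}

\end{document}
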